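\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\l{\lambda}
\def\b{\beta}
\def\e{\varepsilon}
\def\pa{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\M{\mathcal M}
\def\T{\mathcal T}
\def\F{\mathcal F}
\def\Mod{\mathrm{Mod}}
\def\Err{\mathrm{Err}}

\title[Pointwise bounds on the blow up rate]{On the failure of pointwise a priori bounds on the blow up rate for the mass supercritical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the equation $i\pa_tu+\Delta u+|u|^{p-1}u=0$ in $\R^N$ with critical index $0<s_c<1$, the virial identity bounds the blow up rate by $(T-t)^{-1}$ in time average, locally uniformly in the data. We prove that this bound has no pointwise counterpart in general. Let $N\geq 6$ if $s_c<\frac12$ and $N\geq 8$ otherwise. For every $A<A_*(s_c)$, the a priori estimate $\|\nabla u(t)\|_{L^2}\leq C(T-t)^{-A}$ fails in every neighborhood of some datum of finite variance and negative energy. The explicit exponent $A_*$ always exceeds the collapsing ring exponent, and tends to infinity as $s_c\uparrow\frac12$ and as $s_c\uparrow1$. The solutions are not radial. They concentrate on a collapsing torus which almost pinches, and then opens again, just before blow up.
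\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

This paper deals with the focusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
i\pa_tu+\Delta u+|u|^{p-1}u=0,\qquad u_{|t=0}=u_0,\qquad x\in\R^N,
\end{equation}
in the mass supercritical and energy subcritical range
$$0<s_c=\frac N2-\frac2{p-1}<1.$$
Each $u_0\in H^1$ generates a maximal solution $u\in\mathcal C([0,T),H^1)$ which depends continuously on $u_0$, and $\|\nabla u(t)\|_{L^2}\to\infty$ as $t\to T$ if $T=T(u_0)$ is finite, see \cite{C}. The $L^2$ norm is conserved, and so is the energy
$$E(u)=\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1}.$$
The flow preserves $\Sigma=\{u\in H^1:\ xu\in L^2\}$, and in this space
\begin{equation}\label{virial}
\frac{d^2}{dt^2}\int|x|^2|u|^2=4N(p-1)E(u_0)-\frac{16s_c}{N-2s_c}\int|\nabla u|^2 .
\end{equation}
Hence $T<\infty$ if $u_0\in\Sigma$ and $E(u_0)<0$ \cite{Gl}. For $s_c\leq\frac12$, the assumption on the variance was recently removed in \cite{LY}.

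\subsection{Known information on the blow up rate}

Scaling gives the lower bound $\|\nabla u(t)\|_{L^2}\gtrsim(T-t)^{-(1-s_c)/2}$ at all times, see \cite{MR}. It is attained by the self similar solutions of \cite{MRS1}. The general upper bounds, on the other hand, are time averages. Two integrations of \eqref{virial} give
\begin{equation}\label{average}
\int_0^T(T-t)\|\nabla u(t)\|_{L^2}^2\,dt\leq C,
\end{equation}
with $C$ locally uniform on $\Sigma\cap\{E<0\}$. In this averaged sense, blow up is slower than $(T-t)^{-1}$.

For radial data, $N\geq2$ and $p<5$, Merle, Rapha\"el and Szeftel \cite{MRS} improved \eqref{average} to
\begin{equation}\label{radial}
\int_t^T(T-t')\|\nabla u(t')\|_{L^2}^2\,dt'\leq C(T-t)^{\frac{2\alpha}{1+\alpha}},\qquad \alpha=1-\frac{2s_c}{N-1}.
\end{equation}
They also constructed the collapsing rings predicted in \cite{FGW}, whose rate $(T-t)^{-1/(1+\alpha)}$ shows that \eqref{radial} is optimal. The case $N=p=3$ is also treated in \cite{HPR}. The problem of bounding the rate at \emph{all} times is left open in \cite{MRS}.

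For the subcritical heat equation \cite{GMS} and the subconformal wave equation \cite{MZ}, averaged bounds can be upgraded to pointwise ones. The same would hold for \eqref{nls} if $\|\nabla u(t)\|_{L^2}$ were increasing up to a uniform constant near $T$, as it is in the regimes quoted above. The question is thus whether the kinetic energy can become very large and then drop again.

\subsection{Statement of the result}

We show that it can. Throughout the paper,
\begin{equation}\label{range}
k=2\ \text{ if }\ 0<s_c<\tfrac12,\qquad k=3\ \text{ if }\ \tfrac12\leq s_c<1,\qquad N\geq2k+2,
\end{equation}
and
\begin{equation}\label{exponents}
A_0=\frac{k}{2(k-s_c)},\qquad A_*=\frac{(k-1)(k-2s_c)}{2(k-s_c)(k-1-2s_c)}.
\end{equation}
One checks that $\frac1{1+\alpha}<A_0<A_*$.

\begin{Thm}[No pointwise a priori bound]\label{thm1}
Assume \eqref{range} and let $0<A<A_*$. There exists $u_0\in\Sigma$ with $E(u_0)<0$ such that, for every neighborhood $\mathcal U\subset\{E<0\}$ of $u_0$ in $\Sigma$,
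$$\sup_{v_0\in\,\mathcal U\cap\mathcal C^\infty_c}\ \ \sup_{0\leq t<T(v_0)}\ (T(v_0)-t)^A\,\|\nabla v(t)\|_{L^2}=+\infty,$$
where $v$ is the solution to \eqref{nls} with datum $v_0$.
\end{Thm}

This is a consequence of the following description.

\begin{Thm}[Spikes of the kinetic energy]\label{thm2}
Assume \eqref{range} and let $A_0<A<A_*$. There exist solutions $u$ and $u_n$ to \eqref{nls} with negative energy and finite blow up times $T$ and $T_n$, such that
$$u_n(0)\to u(0)\ \text{ in }\Sigma,\qquad T_n\to T,\qquad \|\nabla u(t)\|_{L^2}\sim(T-t)^{-A_0}.$$
Moreover there are times $0<t_n^-<t_n<t_n^+<T_n$ with
$$t_n-t_n^-\sim t_n^+-t_n\sim T_n-t_n\to0$$
at which
\begin{equation}\label{spike}
\|\nabla u_n(t_n)\|_{L^2}\sim\frac1{(T_n-t_n)^{A}},\qquad \|\nabla u_n(t_n^\pm)\|_{L^2}\sim\frac1{(T_n-t_n)^{A_0}}.
\end{equation}
The implicit constants do not depend on $n$.
\end{Thm}

\noindent{\it Comments on the result.}

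\smallskip
{\it 1. Size of the exponent.} Explicitly,
$$A_*=\frac{1-s_c}{(2-s_c)(1-2s_c)}\ \text{ for } s_c<\tfrac12,\qquad A_*=\frac{3-2s_c}{2(3-s_c)(1-s_c)}\ \text{ for } s_c\geq\tfrac12 .$$
Thus $A_*>1$ when $1-\frac1{\sqrt2}<s_c<\frac12$ or $\frac{3-\sqrt3}2<s_c<1$. In these ranges the pointwise form $\|\nabla u(t)\|_{L^2}\leq C(T-t)^{-1}$ of \eqref{average} is false, even on compact subsets of $\Sigma$. Since $A_*\to\infty$ as $s_c\uparrow\frac12$, in any fixed dimension $N\geq6$ \emph{no power} of $T-t$ gives an a priori bound valid for all $0<s_c<1$.

\smallskip
{\it 2. Loss of monotonicity.} Between $t_n$ and $t_n^+$ the kinetic energy is divided by a factor which tends to infinity. This happens arbitrarily close to the blow up time, for a convergent sequence of data. There is no conflict with \eqref{average} because the spike is very short, see \eqref{integrals}. For each $n$ the spike persists under small $H^1$ perturbations of the data, with no symmetry assumption.

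\smallskip
{\it 3. What is not proved.} Our solutions are not radial, and the question of \cite{MRS} remains open in the radial class, where it was asked. It also remains open in dimensions $N<2k+2$. Finally, Theorem \ref{thm1} excludes any bound whose constant is locally bounded in the data, in particular any constant depending on norms. It does not give a single solution with $\limsup_{t\to T}(T-t)^A\|\nabla u(t)\|_{L^2}=\infty$.

\smallskip
{\it 4. Earlier ideas.} The closest work is \cite{MRS}. The expansion to all orders of section \ref{secapprox} and the energy/Morawetz functional of section \ref{secboot} are adapted from \cite{MRS} and \cite{RS}, and the backward construction goes back to \cite{M}. Newton's law for solitons in a slowly varying potential is established in \cite{FGJS}. The role of the volume of orbits as an effective potential is classical for stationary problems \cite{HsL}, \cite{AMN}, and our tori appear in \cite{HL}. The variables of section \ref{secode} are of the type introduced by McGehee \cite{McG} for triple collision. The new point is the use of a near collision to make the soliton focus and defocus by an unbounded factor, starting from convergent data.

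\medskip
\noindent{\bf Notations.} We let $f(u)=|u|^{p-1}u$, $\la u,v\ra=\Re\int u\bar v$, $\la y\ra=(1+|y|^2)^{1/2}$ and
$$d=N-k,\qquad a=\frac2{k-2s_c}.$$
From \eqref{range},
\begin{equation}\label{numerology}
\frac4{p-1}-d=\frac2a>0,\qquad a<2<ka,\qquad 1<p<2 .
\end{equation}
In particular $p$ is mass subcritical in dimension $d$. Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^p=0$ in $\R^d$. It satisfies $Q\sim\la y\ra^{-(d-1)/2}e^{-|y|}$. We set $\Lambda=\frac2{p-1}+y\cdot\nabla$ and $Lg=L_+\Re g+iL_-\Im g$, where
$$L_+=-\Delta+1-pQ^{p-1},\qquad L_-=-\Delta+1-Q^{p-1}.$$
By \cite{W}, \cite{Kw}, the kernel of $L_+$ is spanned by the $\pa_jQ$, that of $L_-$ by $Q$, and for all $g\in H^1(\R^d)$,
\begin{equation}\label{coerc}
\la Lg,g\ra\geq c\|g\|_{H^1}^2-c^{-1}\big(\la g,Q\ra^2+|\la g,yQ\ra|^2+\la g,i\Lambda Q\ra^2\big).
\end{equation}
We have $L_+\Lambda Q=-2Q$, $L_-(yQ)=-2\nabla Q$ and $\la\Lambda Q,Q\ra=\|Q\|_{L^2}^2/a$. With
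$$\kappa=\frac{2\|\nabla Q\|_{L^2}^2}{d\|Q\|_{L^2}^2},\qquad \b_\infty=\sqrt{\kappa/a},$$
the Pohozaev identity gives
\begin{equation}\label{EQ}
E(Qe^{i\b\cdot y})=\tfrac12\|Q\|_{L^2}^2(|\b|^2-\b_\infty^2).
\end{equation}
Finally, $0\leq\chi\leq1$ is smooth and radial, with $\chi=1$ for $|y|\leq1$ and $\chi=0$ for $|y|\geq2$.

\subsection{Strategy of the proof}

\ \smallskip

{\bf step 1} A soliton along a torus. We place $Q$, at scale $\l$, in the normal directions to a $k$ dimensional torus. The torus depends on a point $q\in\R^{k+1}$ and has volume proportional to $J(q)$, where $J^2=\sum_j\prod_{i\neq j}q_i^2$. Conservation of mass forces $\l\approx J^{a/2}$, and $q$ moves like a particle in the potential $-J^{-a}$. The small parameter is $b=\l/\rho$, where $\rho$ is the smallest radius of the torus.

\smallskip
{\bf step 2} Two homogeneities. The potential has degree $-ka<-2$, so $b$ tends to $0$ in a total collapse $q\to0$. When only two coordinates of $q$ are small, the potential behaves like $-\rho^{-a}$ with $a<2$. A small angular momentum in these two coordinates is then enough to make the particle bounce, as in the Kepler problem. This angular momentum is not conserved, so it can be created during the collapse and need not be present in the data.

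\smallskip
{\bf step 3} The spike. The homothetic collapse along $(1,\dots,1)$ is a saddle point. We follow it for a long time, until $b$ is as small as we wish, and leave it close to a collision orbit. A shooting argument selects a trajectory whose closest approach is a prescribed power of this value of $b$. At that moment $\|\nabla u\|_{L^2}\sim\l^{-1}$ has its spike.

\smallskip
{\bf step 4} The exact solution. We solve \eqref{nls} backwards from a time after the bounce. The energy estimate loses a factor $e^{C\tau}$, where $d\tau=dt/(\l\rho)$. The bounce takes only a logarithmic time in $\tau$. The loss is therefore polynomial, and an approximate solution of high order absorbs it.

\smallskip
Section \ref{secapprox} contains the approximate solution and section \ref{secboot} the energy estimate. The modulation equations are integrated in section \ref{secode}. The theorems are proved in section \ref{secend}.

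\section{The approximate solution}\label{secapprox}

\subsection{Coordinates near the tori}

Write $x=(z,x'')\in\C^{k+1}\times\R^{N-2k-2}$. The group
$$\mathbb T=\Big\{e^{i\phi}=\mathrm{diag}(e^{i\phi_1},\dots,e^{i\phi_{k+1}}):\ \textstyle\sum_j\phi_j=0\Big\}$$
acts on $z$. We call a function \emph{symmetric} if it is invariant under $\mathbb T$ and under the isometry $(z,x'')\mapsto(\bar z,-x'')$. The flow of \eqref{nls} preserves this property.

Points $q\in\R^{k+1}\subset\C^{k+1}$ are written $q=(r,\eta)\in\R^{k-1}\times\R^2$. We set $\rho=|\eta|$ and $e=\eta/\rho$, and identify $e$ with $(0,e)\in\R^{k+1}$. We work in
$$\Omega=\{q:\ 0<\rho<2r_j\ \text{ for }1\leq j\leq k-1\}.$$
The \emph{shape} of $q$ is
$$\omega=(\rho/r_1,\dots,\rho/r_{k-1},e)\in\mathcal S=[0,2]^{k-1}\times\mathbb S^1 .$$
Smooth functions of $\omega$ are understood to be smooth on the compact set $\mathcal S$. This will make all estimates uniform when $\rho\ll r_j$. Note that $\rho\nabla_q\omega$ is a smooth function of $\omega$.

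The action is free at $q\in\Omega$. By the Cauchy--Binet formula, the orbit $\mathbb Tq$ has volume $(2\pi)^kJ(q)$, where
\begin{equation}\label{J}
J^2=\sum_j\prod_{i\neq j}q_i^2=\rho^2\Big(\prod_jr_j^2\Big)\Big(1+e_1^2e_2^2\sum_j\frac{\rho^2}{r_j^2}\Big).
\end{equation}
The vector $h=\rho\nabla\log J$ and the unit vector $\nu$ with components $\nu_j=J^{-1}\prod_{i\neq j}q_i$ are smooth functions of $\omega$. The tangent space to $\mathbb Tq$ at $q$ is $i\nu^\perp$, with $\nu^\perp\subset\R^{k+1}$. Hence the normal space is the range of the isometry
$$\mathcal N_q\xi=(\xi'+i\xi_{k+2}\nu,\ \xi_{k+3},\dots,\xi_d),\qquad \xi=(\xi',\xi'')\in\R^{k+1}\times\R^{d-k-1}.$$
We identify $\R^{k+1}$ with $\{\xi''=0\}$.

\begin{Lemma}[Tubular coordinates]\label{geometry}
There is $c_0>0$ such that, for all $q\in\Omega$, the map $(e^{i\phi},\xi)\mapsto x=e^{i\phi}(q+\mathcal N_q\xi)$ is a diffeomorphism from $\mathbb T\times\{|\xi|<3c_0\rho\}$ onto an open set. The derivatives of order $j$ of $(e^{i\phi},\xi/\rho)$ with respect to $(x,q)$ are $O(\rho^{-j})$. If $q=q(t)$ and $u(t,x)=v(t,\xi)$ on this set, then
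\begin{gather*}
\int u\,dx=(2\pi)^kJ\int v\,\mu\,d\xi,\qquad |\nabla u|^2=G^{ij}\pa_iv\,\overline{\pa_jv},\\
\Delta u=\mu^{-1}\pa_i(\mu G^{ij}\pa_jv),\qquad \pa_tu=\pa_tv-(B\dot q)\cdot\nabla v,
\end{gather*}
where $\mu,G,B$ are smooth functions of $(\omega,\xi/\rho)$ with
\begin{equation}\label{coeff}
\mu=1+\frac{h\cdot\xi}\rho+O\Big(\frac{|\xi|^2}{\rho^2}\Big),\quad G=I+O\Big(\frac{|\xi|^2}{\rho^2}\Big),\quad B\dot q=\dot q+O\Big(\frac{|\xi|^2}{\rho^2}|\dot q|\Big).
\end{equation}
The function $u$ is symmetric if and only if $v$ is even in $\xi''$, and the above operators preserve this parity.
\end{Lemma}

\begin{proof}
A vector $\zeta\in\nu^\perp$ determines a unique $\phi$ with $\sum\phi_j=0$ and $q_j\phi_j=\zeta_j$. Namely,
$$\phi_j=\frac{\zeta_j}{r_j}\ \ (j<k),\qquad \phi_k=\frac{e_1\zeta_k-e_2\zeta_{k+1}}\rho-e_2^2\sum_{j<k}\phi_j .$$
Thus $\phi$ is linear in $\zeta/\rho$ with coefficients smooth in $\omega$. Since $(e^{i\phi_j}-1)q_j=\zeta_j(e^{i\phi_j}-1)/\phi_j$, the vector $(x-q)/\rho$ is a smooth function of $(\omega,\zeta/\rho,\xi/\rho)$. Its differential in the last two variables is an isometry at the origin. As $\mathcal S$ is compact, the inverse function theorem applies on a ball of fixed size. Together with the action of $\mathbb T$, this gives a local diffeomorphism and the bounds on the derivatives.

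Suppose $e^{i\phi}(q+\mathcal N_q\xi)=q+\mathcal N_q\tilde\xi$. Then $|e^{i\phi_j}-1||q_j|\leq6c_0\rho$ for all $j$. At least $k$ of the $|q_j|$ exceed $\rho/2$, so we may choose $\phi=O(c_0)$ with zero sum. Then $\zeta=O(c_0\rho)$, and local injectivity gives $\phi=0$. The map is therefore injective.

At $(\zeta,\xi)=(0,\xi)$, in the splitting into tangent and normal spaces, the differential of $x$ has the form
$$\begin{pmatrix}I+A_1&0\\A_2&I\end{pmatrix},$$
with $A_1,A_2$ linear in $\xi/\rho$ and smooth in $\omega$. Hence
$$\mu=\det(I+A_1),\qquad d_x\xi=(-A_2(I+A_1)^{-1},\,I),\qquad G=d_x\xi\,(d_x\xi)^T.$$
At fixed $x$ we have $\pa_t\xi=-d_x\xi\,(\dot q+i\xi_{k+2}\dot\nu)$. Here $\dot q$ is normal, while $i\dot\nu$ is tangent and $O(|\dot q|/\rho)$. This proves \eqref{coeff} for $G$ and $B$.

The isometry $(z,x'')\mapsto(\bar z,-x'')$ acts by $(\phi,\xi',\xi'')\mapsto(-\phi,\xi',-\xi'')$. This gives the statement on parity, and shows that $\mathrm{tr}\,A_1$ does not depend on $\xi''$. Computing the volume of the orbit of $q+\xi'$ gives $J(q+\xi')/J(q)=1+\mathrm{tr}\,A_1+O(|\xi'|^2/\rho^2)$. Hence $\mathrm{tr}\,A_1=h\cdot\xi/\rho$.
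\end{proof}

\subsection{The slow modulated ansatz}

The parameters are $Z=(q,\b,\l,\gamma)$, with $q\in\Omega$, $\b\in\R^{k+1}$, $|\b|<3\b_\infty$, $\l>0$ and $\gamma\in\R$. We set
\begin{equation}\label{times}
b=\frac\l\rho,\qquad \M=J\l^{-2/a},\qquad y=\frac\xi\l,\qquad ds=\frac{dt}{\l^2},\qquad d\tau=b\,ds=\frac{dt}{\l\rho}.
\end{equation}
Let $u=\l^{-\frac2{p-1}}e^{i\gamma+i\b\cdot y}P(s,y)$ and $\nabla^\b=\nabla+i\b$. By Lemma \ref{geometry},
$$\l^2(i\pa_tu+\Delta u+f(u))=\l^{-\frac2{p-1}}e^{i\gamma+i\b\cdot y}\,\Err,$$
where
\begin{multline}\label{err}
\Err=iP_s-(\gamma_s+\b_s\cdot y)P-i\frac{\l_s}\l(\Lambda+i\b\cdot y)P-i\Big(B\frac{q_s}\l\Big)\cdot\nabla^\b P\\+\mu^{-1}\nabla^\b_i(\mu G^{ij}\nabla^\b_jP)+f(P)
\end{multline}
and $\mu,G,B$ are evaluated at $(\omega,by)$. Given an integer $K\geq2$, we look for modulation equations of the form
\begin{equation}\label{system}
\frac{q_s}\l=2\b,\quad \gamma_s=1+|\b|^2,\quad \frac{\l_s}\l=\sum_{j=1}^Kb^jl_j(\omega,\b),\quad \b_s=\sum_{j=1}^Kb^jm_j(\omega,\b).
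\end{equation}
Let $\mathcal Y$ be the set of smooth functions of $(\omega,\b,y)$, even in $y''$, each derivative of which is $O(\la y\ra^CQ)$ for some $C$.

\begin{Prop}[Approximate solution]\label{approx}
There are smooth functions $l_j\in\R$ and $m_j\in\R^{k+1}$, and profiles $P_j\in\mathcal Y$, all independent of $K$, with
\begin{equation}\label{first}
l_1=a\,h\cdot\b,\qquad m_1=l_1\b-\kappa h,
\end{equation}
such that the following holds for some $0<c_K<\frac14$ and $b_K>0$. If $Z$ solves \eqref{system}, $b<b_K$ and $P=Q+\sum_{j=1}^Kb^jP_j$, then for $|y|\leq2b^{-c_K}$,
$$|P-Q|\leq\tfrac12Q,\qquad |\Err|+|\nabla\Err|\leq C_Kb^{K+1}\la y\ra^{C_K}Q .$$
\end{Prop}

\begin{proof}
Under \eqref{system}, $\omega_s$, $\b_s$ and $b_s/b$ are polynomials in $b$ without constant term, with coefficients smooth in $(\omega,\b)$. We expand \eqref{err} in powers of $b$, using the Taylor series of $\mu,G,B$ at $by=0$ and of $f$ at $Q$. The term of order $0$ is $\Delta Q-Q+Q^p=0$. The term of order $j\geq1$ is
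$$-LP_j-(m_j-l_j\b)\cdot yQ-il_j\Lambda Q+F_j,$$
where $F_j$ depends only on the $(P_i,l_i,m_i)$ with $i<j$. By induction $F_j\in\mathcal Y$, because $Q^{p-n}g_1\cdots g_n\in\mathcal Y$ whenever $g_1,\dots,g_n\in\mathcal Y$. We choose
$$l_j=\frac a{\|Q\|_{L^2}^2}\la\Im F_j,Q\ra,\qquad m_j=l_j\b-\frac2{\|Q\|_{L^2}^2}\la\Re F_j,\nabla_{y'}Q\ra .$$
The source term in the equation for $P_j$ is then orthogonal to $iQ$ and $\nabla_{y'}Q$, and also to $\nabla_{y''}Q$ by parity. Let $P_j$ be the solution which is orthogonal to $\ker L$. For large $|y|$ we have $L_\pm(|y|^Ce^{-|y|})\gtrsim|y|^{C-1}e^{-|y|}$. The maximum principle and elliptic regularity thus give $P_j\in\mathcal Y$.

By \eqref{coeff}, $F_1=h\cdot\nabla Q+i(h\cdot\b)Q$, which gives \eqref{first}. For $c_K$ and $b_K$ small, we have $|P-Q|\leq Q/2$ on $|y|\leq2b^{-c_K}$. There $f(P)=Q^pf(P/Q)$ involves only the values of $f$ near $1$, where $f$ is smooth. Taylor's formula now bounds the remainder.
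\end{proof}

\subsection{Further properties of the approximate solution}

We say that $Z$ is \emph{admissible} if, in addition, $b<b_K$ and $\frac14<\M<4$. We shall decrease $b_K$ several times. In sections \ref{secapprox} and \ref{secboot}, constants without a subscript $K$ \emph{do not depend on $K$}. This is possible because $P_1,l_1,m_1$ do not depend on $K$, and $C_Kb^2\leq b$ for $b_K$ small.

For admissible $Z$ we have $\l^{2s_c}=\M\l^k/J\lesssim b^k$, and hence $\l\leq b$. We define
$$\T g=\l^{-\frac2{p-1}}e^{i\gamma+i\b\cdot y}\chi(b^{c_K}y)g(y),\qquad U=U_Z=\T P,$$
extended by zero outside the tube, and
$$\|w\|_\l^2=\l^2\|\nabla w\|_{L^2}^2+\|w\|_{L^2}^2 .$$
The function $U$ is smooth, symmetric and supported in $|x|\leq2|q|$. By \eqref{numerology}, $\|\T g\|_\l\lesssim\|g\|_{H^1}$ and $\|\nabla U\|_{L^2}\sim\l^{-1}$.

For any admissible $\mathcal C^1$ path $Z$, let $D_q,D_\gamma,D_\l,D_\b$ be the differences between the left and right hand sides in \eqref{system}. Let $\Mod$ be the sum of their moduli. The errors caused by the cut off are exponentially small in $b^{-c_K}$. Hence, by \eqref{err} and Proposition \ref{approx}, the function $\Psi=U_s-i\l^2(\Delta U+f(U))$ satisfies, in the norm $\|\cdot\|_\l$,
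\begin{multline}\label{Psi}
\Psi=\T\big[i(D_\gamma-\b\cdot D_q)Q+i(D_\b-D_\l\b)\cdot yQ-D_\l\Lambda Q-D_q\cdot\nabla Q\big]\\+O(b\,\Mod+C_Kb^{K+1}).
\end{multline}

We shall use the local momentum identity. For a smooth vector field $\Phi$ with compact support and an $H^1$ solution $u$ of \eqref{nls},
\begin{multline}\label{momentum}
\frac d{dt}\Im\int\bar u\,\Phi\cdot\nabla u=2\Re\int\pa_i\Phi_j\,\pa_iu\,\overline{\pa_ju}-\frac12\int(\Delta\,\mathrm{div}\,\Phi)|u|^2\\-\frac{p-1}{p+1}\int(\mathrm{div}\,\Phi)|u|^{p+1}.
\end{multline}

During the bounce, the higher order terms of \eqref{system} are large compared with the initial velocities. The next lemma controls their cumulative effect without computing them. Let $c_Q=(2\pi)^k\|Q\|_{L^2}^2$. For $j<k$, viewing $z_j$ as a vector of $\R^2$, let $\mathcal A_j=\Im\int\bar U\,z_j\cdot\nabla_{z_j}U$.

\begin{Lemma}[Almost conservation laws]\label{conservation}
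For admissible $Z$,
\begin{gather*}
E(U)=\frac{c_Q\M}{2\l^2}\big(|\b|^2-\b_\infty^2+O(b)\big),\qquad \mathcal A_j=\frac{c_Q\M r_j}\l\big(\b_j+O(b)\big),\\
\Im\int\bar U\,x\cdot\nabla U=\frac{c_Q\M}\l\big(q\cdot\b+O(b|q|)\big).
\end{gather*}
Along an admissible solution of \eqref{system},
$$\Big|\frac{d\log\M}{d\tau}\Big|\leq C_Kb,\qquad \Big|\frac{dE(U)}{d\tau}\Big|\leq C_K\frac{b^K}{\l^2},\qquad \Big|\frac{d\mathcal A_j}{dt}\Big|\leq\frac{C_K}{\l^2}\Big(1+\frac{b^Kr_j}\l\Big).$$
\end{Lemma}

\begin{proof}
At the point $q+\mathcal N_q\xi$, we have $x\cdot\nabla=(q+\xi)\cdot\nabla_\xi$, and $z_j\cdot\nabla_{z_j}$ differs from $r_j\pa_{\xi_j}$ by a vector of size $O(|\xi|)$. The three expansions then follow from Lemma \ref{geometry} and \eqref{EQ}.

Next, $(\log J)_s=2b\,h\cdot\b=\frac2abl_1$, which gives the bound on $\M$. The function $U$ solves \eqref{nls} up to the term $\l^{-2}\Psi$, and $\|\Psi\|_{L^2}\leq C_Kb^{K+1}$ by \eqref{Psi}. The $L^2$ gradients of $E$ and $\mathcal A_j$ at $U$ have norms $O(\l^{-2})$ and $O(r_j/\l)$. The last two bounds thus follow from the energy identity and from \eqref{momentum} with $\Phi=z_j$ near the support of $U$.
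\end{proof}

\section{Backward control of the flow}\label{secboot}

We now show that solutions of \eqref{system} are followed by solutions of \eqref{nls}. No monotonicity of $\l$ or $b$ is assumed.

\begin{Prop}[Bootstrap]\label{boot}
There is $C_*=C_*(N,p)$ such that the following holds for every $K\geq2$, if $b_K$ is small enough. Let $Z^0$ solve \eqref{system} on $[0,t_1]$. Assume that its parameters and its slow time $\tau$ satisfy on $[0,t_1]$
\begin{equation}\label{H1}
\rho\leq\tfrac32\min_jr_j,\qquad |\b|\leq2\b_\infty,\qquad \tfrac12\leq\M\leq2,\qquad b\leq\tfrac12b_K,
\end{equation}
\begin{equation}\label{H2}
\mathcal E(t):=\int_{\tau(t)}^{\tau(t_1)}e^{C_*(\tau'-\tau(t))}\,b(\tau')^K\,d\tau'\leq\l(t)^3 .
\end{equation}
Then the solution $u$ of \eqref{nls} with $u(t_1)=U_{Z^0(t_1)}$ exists on $[0,t_1]$. It can be written $u=U_Z+w$ with $Z$ admissible and
\begin{equation}\label{close}
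\|w\|_\l+\mathcal D\leq(\l^0)^2,\qquad \mathcal D:=\frac{|q-q^0|}{\rho^0}+|\b-\b^0|+\Big|\log\frac\l{\l^0}\Big| .
\end{equation}
\end{Prop}

The proof occupies the rest of this section.

\subsection{Modulation equations}

Let $\mathcal K$ be the real span of $Q$, $i\Lambda Q$, $y_jQ$ and $i\pa_jQ$ for $j\leq k+1$. We choose $Z(t)$ so that $w=u-U_Z$ satisfies
\begin{equation}\label{ortho}
\la w,\T Y\ra=0\quad\text{for all }Y\in\mathcal K .
\end{equation}
The functions $\Lambda Q,iQ,\pa_jQ,iy_jQ$ of \eqref{Psi} pair with this basis of $\mathcal K$ through a diagonal matrix. It is invertible because $\la\Lambda Q,Q\ra\neq0$. At time $t_1$ we take $Z=Z^0$ and $w=0$. By the implicit function theorem, the decomposition extends backwards, with $Z$ of class $\mathcal C^1$, as long as \eqref{close} holds. It therefore suffices to assume \eqref{close} on some interval $[t_2,t_1]$ and to improve it there. On this interval $Z$ is admissible, and
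$$\|w\|_\l\lesssim b^2,\qquad \|w\|_{H^1}\lesssim\l .$$
The equation for $w$ is
\begin{equation}\label{eqw}
w_s=i\l^2(\Delta w+f'(U)w+\mathcal R)-\Psi,\qquad \mathcal R=f(U+w)-f(U)-f'(U)w .
\end{equation}

Since $1<p<2$, we have $|\mathcal R|\lesssim\min(|U|^{p-2}|w|^2,|w|^p)$. We use the first bound on $|y|\leq b^{-c_K}$, where $|U|\sim\l^{-2/(p-1)}Q$. On the remaining annulus, where $Q$ is exponentially small, we use the second bound and H\"older's inequality. The powers of $\l$ cancel by \eqref{numerology}. We obtain, for each $m\geq0$ and $b$ small enough,
\begin{equation}\label{nonlinear}
\l^{2-\frac2{p-1}}\int_{|y|\leq2b^{-c_K}}|\mathcal R|\,\la y\ra^mQ\,dx\leq C_m\|w\|_{L^2}^2+b^{K+1}\|w\|_{L^2}.
\end{equation}

\begin{Lemma}[Modulation equations]\label{modulation}
We have $\Mod\lesssim b\|w\|_\l+C_Kb^{K+1}$.
\end{Lemma}

\begin{proof}
Let $Y\in\mathcal K$. The linear part of \eqref{err} gives
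$$(\T Y)_s-i\l^2\Delta\T Y-\l^2f'(U)(i\T Y)=\T L(iY)+O_{L^2}(b+\Mod).$$
We differentiate \eqref{ortho} and use \eqref{eqw}:
$$\la\Psi,\T Y\ra=\la w,\T L(iY)\ra+\l^2\la i\mathcal R,\T Y\ra+O\big((b+\Mod)\|w\|_\l\big).$$
The map $Y\mapsto L(iY)$ preserves $\mathcal K$, so the first term on the right vanishes. By \eqref{Psi} and \eqref{nonlinear},
$$\Mod\lesssim(b+\Mod)\|w\|_\l+\|w\|_\l^2+b\,\Mod+C_Kb^{K+1},$$
and the lemma follows.
\end{proof}

In particular $|\l_s/\l|+|\b_s|+|q_s|/\rho\lesssim b$.

\subsection{The mixed energy/Morawetz functional}

At the point $x=e^{i\phi}(q+\mathcal N_q\xi)$, let
$$\Phi(x)=\chi\Big(\frac\xi{c_0\rho}\Big)\,e^{i\phi}\b\in\C^{k+1}\subset\R^N,$$
and extend $\Phi$ by zero. By Lemma \ref{geometry},
\begin{equation}\label{Phi}
|\Phi|\leq|\b|,\qquad |\nabla^j\Phi|\lesssim\rho^{-j},\qquad |\pa_s\Phi|\lesssim b .
\end{equation}
On symmetric functions, $\l\Phi\cdot\nabla=\b\cdot\nabla_y$ for $|\xi|\leq c_0\rho$. We define
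\begin{gather*}
\F(v)=\l^2E(v)+\frac{1+|\b|^2}2\int|v|^2-\l\,\Im\int\bar v\,\Phi\cdot\nabla v,\\
\mathcal I=\F(u)-\F(U)-\la\F'(U),w\ra .
\end{gather*}

\begin{Lemma}[Coercivity]\label{coercivity}
We have $\mathcal I\sim\|w\|_\l^2$.
\end{Lemma}

\begin{proof}
Since $p<2$, the Sobolev embedding gives
$$\big|\mathcal I-\tfrac12\la\F''(U)w,w\ra\big|\lesssim\l^2\int|w|^{p+1}\lesssim\|w\|_{H^1}^{p-1}\|w\|_\l^2\lesssim b^{p-1}\|w\|_\l^2 .$$
The form $\F''(U)$ is bounded for the norm $\|\cdot\|_\l$, so only its lower bound remains to be proved.

Take a smooth partition $\chi_1^2+\chi_2^2=1$, where the $\chi_j$ are functions of $\sqrt b\,|y|$, with $\chi_1=1$ for $|y|\leq b^{-1/2}$ and $\chi_1=0$ outside $\{|y|\leq2b^{-1/2}\}$. Let $w_j=\chi_jw$. The quadratic form at $w$ is the sum of its values at $w_1$ and $w_2$, up to $O(b\|w\|_{L^2}^2)$.

On the support of $w_2$ we have $U=0$. By \eqref{Phi} and $|\b|\leq3\b_\infty$,
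$$\la\F''(U)w_2,w_2\ra\geq\int\big(\l^2|\nabla w_2|^2+(1+|\b|^2)|w_2|^2-2\l|\b||w_2||\nabla w_2|\big)\gtrsim\|w_2\|_\l^2 .$$
Now write $w_1=\l^{-\frac2{p-1}}e^{i\gamma+i\b\cdot y}g(y)$, so that $\|g\|_{H^1}\sim\|w_1\|_\l$. By \eqref{coeff},
$$\la\F''(U)w_1,w_1\ra=(2\pi)^k\M\la Lg,g\ra+O(\sqrt b\,\|g\|_{H^1}^2).$$
The function $g$ is even in $y''$, so $\la g,y''Q\ra=0$. By \eqref{ortho}, the other scalar products in \eqref{coerc} are $O(b\|g\|_{L^2})$. Thus $\la Lg,g\ra\gtrsim\|g\|_{H^1}^2$.
\end{proof}

\begin{Lemma}[Energy/Morawetz estimate]\label{energy}
We have
$$|\mathcal I_s|\lesssim b\|w\|_\l^2+C_Kb^{K+1}\|w\|_\l .$$
\end{Lemma}

\begin{proof}
{\bf step 1} Algebraic identity. Let $\mathcal X(v)=i\l^2(\Delta v+f(v))$, and for smooth $v$ let
$$\mathcal G(v)=(\pa_s\F)(v)+\la\F'(v),\mathcal X(v)\ra .$$
The second term equals $-\l^3$ times the right hand side of \eqref{momentum} evaluated at $v$. Hence $\mathcal G$ extends to $H^1$, and the conservation laws and \eqref{momentum} give
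$$\frac d{ds}\F(u)=\mathcal G(u),\qquad \frac d{ds}\F(U)=\mathcal G(U)+\la\F'(U),\Psi\ra .$$
We differentiate the definition of $\mathcal G$ at $U$, first in smooth directions and then by density in the direction $w$. With \eqref{eqw}, this gives
$$\frac d{ds}\la\F'(U),w\ra=\la\mathcal G'(U),w\ra+\la\F''(U)\Psi,w\ra+\la\F'(U),i\l^2\mathcal R-\Psi\ra .$$
Therefore
\begin{equation}\label{identity}
\mathcal I_s=\big[\mathcal G(u)-\mathcal G(U)-\la\mathcal G'(U),w\ra\big]-\la\F''(U)\Psi,w\ra-\la\F'(U),i\l^2\mathcal R\ra .
\end{equation}

{\bf step 2} Estimates. By \eqref{Phi}, $\mathcal G(v)$ is a sum of integrals of
$$\l^2\pa_iv\,\overline{\pa_jv},\qquad \l\bar v\,\pa_jv,\qquad |v|^2,\qquad \l^2|v|^{p+1}$$
against coefficients of size $O(b)$. Since $\l^2|U|^{p-1}\lesssim1$, the bracket in \eqref{identity} is bounded by
$$Cb\Big(\|w\|_\l^2+\l^2\int|w|^{p+1}\Big)\lesssim b\|w\|_\l^2 .$$
The second term in \eqref{identity} is $O(\|\Psi\|_\l\|w\|_\l)$, and is controlled by \eqref{Psi} and Lemma \ref{modulation}. For the third term we write
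$$\F'(U)=-\l^2(\Delta U+f(U))+(1+|\b|^2)U+2i\l\Phi\cdot\nabla U+i\l(\mathrm{div}\,\Phi)U .$$
The part of order $0$ in $b$ is $\T(-\Delta Q+Q-Q^p)=0$. Hence
$$|\F'(U)|\leq\l^{-\frac2{p-1}}\big(Cb\la y\ra^C+C_Kb^2\la y\ra^{C_K}\big)Q\,{\bf 1}_{|y|\leq2b^{-c_K}} .$$
The second summand covers the cut off errors, since $b^2\la y\ra^{2/c_K}\geq1$ where they occur. We conclude by applying \eqref{nonlinear} to each summand.
\end{proof}

\subsection{Closing the bootstrap}

We compare $Z$ and $Z^0$ at the same time $t$. By \eqref{system}, the quantities $\dot q/\rho$, $\dot\b$ and $\dot\l/\l$ equal $(\l\rho)^{-1}$ times functions of $(\omega,\b,b)$, up to an error $O(\l^{-2}\Mod)$. These functions are bounded and Lipschitz in $(\omega,\b,\log b)$, uniformly in $K$. The variables $\omega,\b,\log b,\log(\l\rho)$ of $Z$ and $Z^0$ differ by $O(\mathcal D)$. Hence, in the slow time of $Z^0$,
$$\Big|\frac{d\mathcal D}{d\tau}\Big|\lesssim\mathcal D+\frac\Mod b\lesssim\mathcal D+\|w\|_\l+C_Kb^K .$$
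By Lemmas \ref{coercivity} and \ref{energy}, the function $H=\sqrt{\mathcal I}+\mathcal D$ thus satisfies
$$|dH/d\tau|\leq C_*H+C_K(b^0)^K$$
with $C_*$ independent of $K$. Since $H(t_1)=0$, Gronwall's lemma and \eqref{H2} give $H\leq C_K\mathcal E\leq C_K(\l^0)^3$. As $\l^0\leq b_K$, this improves \eqref{close} for $b_K$ small. In particular $u$ stays bounded in $H^1$ and exists on $[0,t_1]$. Proposition \ref{boot} is proved.

\section{Integration of the modulation equations}\label{secode}

From now on, implicit constants may depend on $A$, on $K$ and on the choices made below, but not on $n$.

\begin{Prop}[Bouncing trajectories]\label{ode}
Let $A_0<A<A_*$. For $K$ large, there are solutions $Z_\infty$ on $[0,T)$ and $Z_n$ on $[0,t_n^+]$ of \eqref{system}, times $0<t_n^*<t_n^-<t_n<t_n^+$ tending to $T<\infty$, and numbers $d_n\to0$ with the following properties.
\begin{enumerate}
\item[(i)] $Z_n$ satisfies \eqref{H1} and \eqref{H2} on $[0,t_n^+]$. Moreover $|q_n|\lesssim1$ and $E(U_{Z_n(t_n^+)})\leq-c<0$.
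\item[(ii)] $Z_n\to Z_\infty$ locally uniformly on $[0,T)$, and $\l_\infty(t)\sim(T-t)^{A_0}$.
\item[(iii)] $t_n^+-t_n\sim t_n-t_n^-\sim t_n^+-t_n^*\sim d_n$, and
$$\l_n(t_n^*)\sim\l_n(t_n^\pm)\sim d_n^{A_0},\qquad \l_n(t_n)\sim d_n^A .$$
\item[(iv)] $|q_n|\lesssim d_n^{1-A_0}$ on $[t_n^*,t_n^+]$. At time $t_n^*$, we have $b_n\to0$ and $-q_n\cdot\b_n\sim d_n^{1-A_0}$.
\end{enumerate}
\end{Prop}

\subsection{The limiting Newton equation}

Let $\hat q=q/|q|$. In the slow time $\tau$, the variables $X=(\hat q,\b,b)$ solve a smooth autonomous system, polynomial in $b$:
\begin{equation}\label{reduced}
\begin{aligned}
\hat q_\tau&=\frac{2\rho}{|q|}\big(\b-(\b\cdot\hat q)\hat q\big),\\
\b_\tau&=a(h\cdot\b)\b-\kappa h+O(b),\\
b_\tau&=b\big(a\,h\cdot\b-2e\cdot\b+O(b)\big).
\end{aligned}
\end{equation}
On the invariant set $\{b=0\}$, this is the quotient by scaling of Newton's equation
\begin{equation}\label{newton}
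\ddot q=-2\kappa J^{-a}\nabla\log J,\qquad\text{with }\ \l=J^{a/2},\quad \b=\tfrac12\l\dot q .
\end{equation}
There we have $(|\b|^2-\b_\infty^2)_\tau=2a(h\cdot\b)(|\b|^2-\b_\infty^2)$, and $|\b|=\b_\infty$ is the level of zero energy. Let
$$\hat q_*=\frac{(1,\dots,1)}{\sqrt{k+1}},\qquad X_*=(\hat q_*,-\b_\infty\hat q_*,0),\qquad \mu_0=\sqrt{\tfrac2{k+1}}\,(ka-2)\b_\infty>0 .$$

\begin{Lemma}[The saddle point]\label{saddle}
$X_*$ is a hyperbolic equilibrium of \eqref{reduced}, and $b_\tau/b\to-\mu_0$ as $X\to X_*$. Its local unstable manifold $W^u$ lies in $\{b=0,\ |\b|=\b_\infty\}$. It is a graph over a neighborhood of $\hat q_*$ in the sphere, and is invariant under permutations of the coordinates.
\end{Lemma}

\begin{proof}
On the sphere, write $q_j^2=(1+x_j)/(k+1)$ with $\sum x_j=0$. From $J^2=(\prod q_j^2)\sum q_j^{-2}$,
$$\log J^2=\text{const}-\Big(\frac12-\frac1{k+1}\Big)\sum x_j^2+O(|x|^3).$$
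So $\hat q_*$ is a critical point of $\log J$ on the sphere, with Hessian $-2(k-1)I$. Also $q\cdot\nabla\log J=k$, so $X_*$ is an equilibrium.

Write $\b=(v-\b_\infty)\hat q+\b^\perp$ with $\b^\perp\cdot\hat q=0$, and $\zeta=\hat q-\hat q_*$. The linearized equation for $b$ is $b_\tau=-\mu_0b$. In the time $\sqrt{2/(k+1)}\,\tau$, and up to terms in $b$, the others read
$$v'=-2ka\b_\infty v,\qquad \zeta'=2\b^\perp,\qquad (\b^\perp)'=-(ka-2)\b_\infty\b^\perp+2(k-1)\kappa\zeta .$$
Each of the $k$ directions of $\zeta$ gives one positive and one negative eigenvalue. Hence $X_*$ is hyperbolic and $W^u$ is a graph over $\hat q$.

Near $X_*$, a nonzero value of $b$ grows in modulus backwards in time. The same holds for $|\b|^2-\b_\infty^2$ on $\{b=0\}$. Both therefore vanish on $W^u$. The invariance under permutations follows from that of \eqref{newton}.
\end{proof}

A point of $W^u$ defines a zero energy solution of \eqref{newton} with $|q(0)|=1$. It exists for all $t\leq0$, and $\hat q\to\hat q_*$, $|q|\to\infty$, $\dot q\to0$ as $t\to-\infty$.

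\begin{Lemma}[A collision orbit]\label{collision}
Consider the point of $W^u$ above $(r,\dots,r,x,x)$, with $x<r$. The corresponding solution keeps this form, with $0<x<r$ and $\dot x<0$, up to a finite time $t_c$. As $t\uparrow t_c$, we have $x\to0$ and $r\to r_c>0$, and $\dot r$ stays bounded.
\end{Lemma}

\begin{proof}
The form is preserved by symmetry. We have $x<r$ for $t\leq0$, because the only point of $W^u$ above $\hat q_*$ is $X_*$. When all $q_j>0$,
$$\pa_j\log J=q_j^{-1}-q_j^{-3}\Big(\sum_iq_i^{-2}\Big)^{-1}\in(0,q_j^{-1}).$$
With $\varpi=x/r\in(0,1)$, this gives
$$x\,(\pa_{k+1}-\pa_1)\log J=(1-\varpi)\,\frac{1-\varpi+(k-2)\varpi^2}{2+(k-1)\varpi^2}>0 .$$
So $\ddot x<\ddot r<0$ as long as $0<x<r$. Integrating from $-\infty$ gives $\dot x<\dot r<0$. Thus $r-x$ increases, while $x$ is concave and decreasing and vanishes at a finite time $t_c$. It follows that $r_c>0$.

Since the energy is zero, $|\dot x|\gtrsim|\dot q|\sim x^{-a/2}$ on $[0,t_c)$. As $a<2$,
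$$\int_0^{t_c}|\ddot r|\,dt\lesssim\int_0^{t_c}x^{-a}\,dt\lesssim\int_0^1x^{-a/2}\,dx<\infty .\qedhere$$
\end{proof}

\subsection{Choice of the parameters}

Let
$$a_1=\frac{ka}{ka-2}=\frac k{2s_c},\qquad a_2=\frac a{2-a}=\frac1{k-1-2s_c}.$$
Then $A_0=\frac{a_1}{2a_1-1}$ and $A_*=\frac{a_1+a_2}{2a_1-1}$. We define $\theta\in(0,1)$ by
\begin{equation}\label{theta}
A=\frac{a_1+(1-\theta)a_2}{2a_1-1}.
\end{equation}
The constants
$$c_1=\frac{\kappa(2-a)}a,\qquad C_1=\frac{9\b_\infty}{c_1},\qquad C_2=\frac{2C_*}{\mu_0}$$
depend only on $(N,p)$. We fix $K$ such that
\begin{equation}\label{K}
K\theta\geq C_*C_1+C_2+3(a_1+a_2)+1 .
\end{equation}

We use Shilnikov's boundary value problem at a hyperbolic equilibrium, see \cite[Chapter 2]{SSTC}. Let $(X^s,X^u)$ be the stable and unstable components of $X-X_*$. There are arbitrarily small neighborhoods $\mathcal V$ of $X_*$ with the following properties. For all $n>0$ and all $X^s_0,X^u_1$ in a small ball independent of $n$, there is a unique solution $X:[0,n]\to\mathcal V$ with
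$$X^s(0)=X_0^s,\qquad X^u(n)=X_1^u .$$
It depends continuously on $(X_0^s,X_1^u)$. As $n\to\infty$, uniformly in these data, $X(0)$ tends to the point of the local stable manifold $W^s$ above $X_0^s$, and $X(n)$ tends to the point of $W^u$ above $X_1^u$.

We take $\mathcal V$ so small that $-2\mu_0\leq b_\tau/b\leq-\mu_0/2$ in $\mathcal V$, and choose the boundary values as follows.

\smallskip
{\it The initial point.} The differentials of $b$ and $|\b|^2$ at $X_*$ are independent and vanish on the unstable space. They are therefore independent on the stable space. So we can fix $X_\infty\in W^s$ close to $X_*$ with
\begin{equation}\label{negative}
0<b\ll\b_\infty^2-|\b|^2 .
\end{equation}

{\it The final points.} We fix a point of $W^u$ close to $X_*$ as in Lemma \ref{collision}, and let $C_0=1+\sup|\dot q_1|$ along its orbit. We rotate its component $\eta$ by an angle $\sigma\in[-\sigma_0,\sigma_0]$. Let $X_\sigma$ be the point of $W^u$ above the result, and $q_\sigma(t)$ the corresponding solution of \eqref{newton}. Then $q_{-\sigma}$ is obtained from $q_\sigma$ by exchanging $\eta_1$ and $\eta_2$.

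Let $\varphi$ be the polar angle of $\eta$. We shall fix $\delta_0\ll r_c$ in Lemma \ref{passage}, and then $\sigma_0$ small depending on $\delta_0$. By Lemma \ref{collision} and continuous dependence, $q_\sigma$ reaches $\{\rho=\delta_0\}$ transversally at a first time $t^-$. On $[0,t^-]$ it satisfies $\rho<\frac32\min r_j$ and $|\varphi-\frac\pi4|<\frac\pi8$, and
\begin{equation}\label{entry}
|r_j(t^-)-r_c|<\tfrac14r_c,\qquad |\dot r_j(t^-)|<C_0 .
\end{equation}

\smallskip
{\it The first phase.} We solve the boundary value problem on $0\leq\tau\leq n$ with data $X_\infty^s$ and $X_\sigma^u$. We lift the result to a solution $Z_{n,\sigma}$ of \eqref{system} by requiring $t=\gamma=0$ and $\M=1$ at $\tau=0$. This determines $|q(0)|$, because $\M$ is proportional to $|q|^{2s_c}$ at fixed $X$. We lift the orbit of $X_\infty$ in the same way to $Z_\infty$. Then $Z_{n,\sigma}(0)\to Z_\infty(0)$ uniformly in $\sigma$.

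On $0\leq\tau\leq n$, the parameter $b$ is small and decays exponentially. By Lemma \ref{conservation}, $\frac34\leq\M\leq\frac43$. Hence \eqref{H1} holds, and
\begin{equation}\label{phaseone}
\l\sim|q|^{ka/2}\sim b^{a_1},\qquad \frac{dt}{d\tau}\sim b^{2a_1-1},
\end{equation}
with constants depending only on $(N,p)$. By Lemma \ref{conservation} and \eqref{K}, $E(U)$ varies by $O(b(0)^K\l(0)^{-2})$. With \eqref{negative}, we get for large $n$
\begin{equation}\label{Ebound}
-C\leq E(U)\leq-2c<0\qquad\text{for }0\leq\tau\leq n .
\end{equation}
The estimates \eqref{phaseone} hold for $Z_\infty$ on $0\leq\tau<\infty$. So $Z_\infty$ is defined on a finite interval $[0,T)$, with $T-t\sim b^{2a_1-1}$ and $\l_\infty\sim(T-t)^{A_0}$. By dominated convergence, the time $t^*=t^*_{n,\sigma}$ at which $\tau=n$ tends to $T$.

\subsection{Passage near the collision}

At time $t^*$, set
$$R_*=|q|,\qquad \l_*=\l\,J(\hat q)^{-a/2},\qquad \e=\frac{\l_*}{R_*},\qquad \delta=\e^{\frac{2(1-\theta)}{2-a}} .$$
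These numbers depend continuously on $\sigma$. By \eqref{phaseone},
\begin{equation}\label{scales}
\e\sim b(t^*)\to0,\qquad \l_*\sim\e^{a_1},\qquad R_*\l_*\sim\e^{2a_1-1}.
\end{equation}
Here and below, limits and $o(1)$ refer to $n\to\infty$, uniformly in $\sigma$.

Until the end of Lemma \ref{shooting}, we use the \emph{rescaled variables} $q/R_*$, $\l/\l_*$ and $(t-t^*)/(R_*\l_*)$, and still call them $q,\l,t$. In these variables $d\tau=dt/(\l\rho)$, $b=\e\l/\rho$, and \eqref{system} gives
\begin{equation}\label{rescaled}
\dot q=\frac{2\b}\l,\qquad \frac{\dot\l}\l=\frac{l_1+O(b)}{\l\rho},\qquad \ddot q=\frac2{\l^2\rho}\big(-\kappa h+O(b)\big).
\end{equation}
The rescaled system is smooth in $\e$, and $\l=J^{a/2}$ at $t=0$. Hence the solution converges to $q_\sigma$ on compact time intervals on which $q_\sigma$ stays in $\Omega$. In particular, for large $n$ it reaches $\{\rho=\delta_0\}$ transversally at a time $t^-\sim1$, with $\tau(t^-)-n\lesssim1$, and \eqref{entry} holds.

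\begin{Lemma}[Convexity of $\rho^2$]\label{passage}
Let $\delta_0$ be small enough and $n$ large enough. After $t^-$, and as long as $\delta/2\leq\rho\leq\delta_0$, the solution exists and satisfies \eqref{H1}, $r_j\sim1$ and $\l\sim\rho^{a/2}$. Moreover $\dot\eta\neq0$, and $W=\eta\cdot\dot\eta$ satisfies
\begin{equation}\label{convex}
\dot W\geq c_1\l^{-2}.
\end{equation}
We also have
\begin{equation}\label{integrals}
\int_{t^-}^t\frac{dt'}{\l^2}\lesssim\delta_0^{1-a/2},\qquad t-t^-\lesssim\delta_0^{1+a/2},\qquad \tau-n\leq C_1|\log\e|,
\end{equation}
with constants independent of $\delta_0$. Finally, $E(U)$ varies by $o(1)$ after $\tau=n$.
\end{Lemma}

\begin{proof}
We bootstrap the bounds
\begin{equation}\label{bootode}
\begin{gathered}
|r_j-r_c|\leq\tfrac12r_c,\qquad |\b|\leq2\b_\infty,\qquad \tfrac12\leq\M\leq2,\\
\int_{t^-}^t\frac{dt'}{\l^2}\leq1,\qquad \tau-n\leq(\log\e)^2 .
\end{gathered}
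\end{equation}

{\bf step 1} Conservation laws. Under \eqref{bootode}, we have $\l\sim J^{a/2}\sim\rho^{a/2}$. Hence
\begin{equation}\label{bsmall}
b\lesssim\e\,\delta^{\frac a2-1}=\e^\theta,\qquad \l_*\l\gtrsim\e^{a_1+a_2}.
\end{equation}
By \eqref{K} and Lemma \ref{conservation}, both $\log\M$ and $E(U)$ vary by $o(1)$ after $\tau=n$. Since $E(U)$ is bounded by \eqref{Ebound} and $\l_*\l\to0$, we deduce
$$|\b|=\b_\infty+o(1).$$
In rescaled variables, the estimates on $\mathcal A_j$ read
$$\e\mathcal A_j=\tfrac12c_Q\M r_j\big(\dot r_j+o(\l^{-1})\big),\qquad \Big|\frac d{dt}(\e\mathcal A_j)\Big|\lesssim\l^{-2}.$$
With \eqref{entry} and \eqref{bootode}, they give $|\dot r|\leq C+o(\l^{-1})$, with $C$ independent of $\delta_0$.

\smallskip
{\bf step 2} Convexity. It follows that
$$|\dot\eta|^2=|\dot q|^2-|\dot r|^2=\l^{-2}\big(4\b_\infty^2+O(\delta_0^a)+o(1)\big).$$
In particular $\dot\eta\neq0$. By \eqref{J}, $e\cdot h=1+O(\delta_0^2)$, so \eqref{rescaled} gives
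$$\eta\cdot\ddot\eta=\l^{-2}\big(-2\kappa+O(\delta_0^2)+o(1)\big).$$
Since $4\b_\infty^2-2\kappa=2c_1>0$, we obtain \eqref{convex}.

\smallskip
{\bf step 3} Integration. We have $|W|\leq4\b_\infty\rho/\l\lesssim\delta_0^{1-a/2}$. So \eqref{convex} gives the first bound in \eqref{integrals}. Since $\l\lesssim\delta_0^{a/2}$, the second bound follows, and also
$$|r(t)-r(t^-)|\lesssim\int_{t^-}^t\l^{-1}\lesssim\delta_0 .$$
Next, $\rho/\l=\e/b\geq\e$. Therefore
$$\int_{t^-}^t\frac{dt'}{\l\rho}\leq\frac1{c_1}\int_{t^-}^t\frac\l\rho\,\dot W\,dt'\leq\frac1{c_1}\int_{-1}^1\frac{dW}{\max\big(\frac{|W|}{4\b_\infty},\e\big)}\leq\frac{8\b_\infty}{c_1}|\log\e|+O(1),$$
which gives the third bound in \eqref{integrals}. All the bounds in \eqref{bootode} are improved.
\end{proof}

\begin{Lemma}[Neighboring orbits do not collide]\label{nocollision}
For $\delta_0$ small and $0<|\sigma|\leq\sigma_0$, the function $\rho$ along $q_\sigma$ reaches a positive minimum after $t^-$ and then returns to $\delta_0$. At the minimum, $\mathcal L=\eta_1\dot\eta_2-\eta_2\dot\eta_1$ is nonzero, and its values for $\sigma$ and $-\sigma$ are opposite.
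\end{Lemma}

\begin{proof}
Along $q_\sigma$ we have exactly $\l=J^{a/2}$ and $|\b|=\b_\infty$, and $|\ddot r|\lesssim\l^{-2}$. The proof of Lemma \ref{passage} thus gives $\dot\eta\neq0$, \eqref{convex} and the first two bounds of \eqref{integrals} as long as $0<\rho\leq\delta_0$. So either $\rho$ has a positive minimum and returns to $\delta_0$, or $\rho$ decreases to $0$ in finite time. We must exclude the second case, and by symmetry we may assume $\sigma>0$.

We have $\mathcal L=\rho^2\dot\varphi$. By \eqref{J} and \eqref{newton},
$$\dot{\mathcal L}=-2\kappa J^{-a}\pa_\varphi\log J=-\frac{2\kappa}{\l^2}\,\frac{S\sin4\varphi}{4+S\sin^22\varphi},\qquad S=\sum_j\frac{\rho^2}{r_j^2}.$$
Hence $\dot{\mathcal L}>0$ when $\frac\pi4<\varphi<\frac\pi2$. This is the case for $t\leq0$, since $W^u\cap\{\eta_1=\eta_2\}$ is invariant. As $\varphi(-\infty)=\frac\pi4<\varphi(0)$, the function $\mathcal L$ is positive at some negative time. It then stays positive and increasing as long as $\varphi<\frac\pi2$.

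Suppose that $\rho$ decreases to $0$. Then $|\mathcal L|\lesssim\rho^{1-a/2}\to0$. Integrating $\dot{\mathcal L}$ from the collision time and using \eqref{integrals}, we get $|\mathcal L(t)|\lesssim\rho(t)^2$ for $t\geq t^-$. Thus $|\dot\varphi|\lesssim1$, and $\varphi$ varies by $O(\delta_0^{1+a/2})$ after $t^-$. So $\varphi$ never reaches $\frac\pi2$, and $\mathcal L\geq\mathcal L(0)>0$ up to the collision. This is a contradiction.

At the minimum of $\rho$, the vector $\dot\eta$ is nonzero and orthogonal to $\eta$, so $\mathcal L\neq0$. Exchanging $\eta_1$ and $\eta_2$ changes its sign.
\end{proof}

\begin{Lemma}[Shooting]\label{shooting}
For large $n$ there is $\sigma_n\in[-\sigma_0,\sigma_0]$ such that, along $Z_{n,\sigma_n}$ and after $t^-$, the function $\rho$ decreases to a minimum exactly equal to $\delta$ and then returns to $\delta_0$.
\end{Lemma}

\begin{proof}
Let $\mathcal O$ be the set of $\sigma$ for which $\rho$ returns to $\delta_0$ without reaching $\delta/2$. By Lemma \ref{passage}, $\rho$ reaches $\delta/2$ for all other $\sigma$, and $\mathcal O$ is open. For $\sigma\in\mathcal O$, the minimum $\rho_{\min}$ is attained at a single time, which depends continuously on $\sigma$ by \eqref{convex}. The value $\mathcal L_{\min}$ of $\mathcal L$ at that time is nonzero and continuous in $\sigma$. By Lemma \ref{nocollision}, for large $n$ both $\pm\sigma_0$ belong to $\mathcal O$, with $\rho_{\min}>\delta$ and with opposite signs of $\mathcal L_{\min}$.

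Let $\sigma_n$ be the infimum of those $\sigma$ for which $[\sigma,\sigma_0]\subset\mathcal O\cap\{\rho_{\min}>\delta\}$. By continuous dependence, $\sigma_n\in\mathcal O$ and $\rho_{\min}\geq\delta$ at $\sigma_n$. If this inequality were strict, we would have $\sigma_n=-\sigma_0$. Then $\mathcal L_{\min}$ would have a constant sign on $[-\sigma_0,\sigma_0]$, which is false.
\end{proof}

\subsection{Proof of Proposition \ref{ode}}

We return to the original variables. Let $Z_n=Z_{n,\sigma_n}$, $t_n^*=t^*$ and $d_n=R_*\l_*$. Let $t_n^-,t_n,t_n^+$ be the successive times at which $\rho/R_*$ equals $\delta_0,\delta,\delta_0$.

Crossing the region $\delta_0/2\leq\rho/R_*\leq\delta_0$ takes a time $\gtrsim d_n$. Together with \eqref{integrals}, this gives the estimates on the times in (iii). By \eqref{scales} and \eqref{theta},
$$\l_*\sim d_n^{A_0},\qquad R_*\sim d_n^{1-A_0},\qquad \l_n(t_n)\sim\l_*\delta^{a/2}\sim\e^{a_1+(1-\theta)a_2}\sim d_n^A .$$
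At time $t_n^*$, the number $\hat q\cdot\b$ is close to $-\b_\infty$. This proves (iii) and (iv). Property (ii) follows from $Z_n(0)\to Z_\infty(0)$ and \eqref{phaseone}. The energy bound in (i) follows from \eqref{Ebound} and Lemma \ref{passage}, and \eqref{H1} has been checked in each phase.

It remains to prove \eqref{H2}. For $t\geq t_n^*$, we use \eqref{integrals}, \eqref{bsmall} and \eqref{K}:
$$\mathcal E(t)\lesssim|\log\e|\,\e^{K\theta-C_*C_1}=o\big(\e^{C_2+3(a_1+a_2)}\big)=o(\l(t)^3).$$
For $0\leq\tau\leq\tau'\leq n$, we have $e^{C_*(\tau'-\tau)}\leq(b(\tau)/b(\tau'))^{C_2}$. Hence for $t\leq t_n^*$,
$$\mathcal E(t)\leq\frac{2\,b(t)^K}{\mu_0(K-C_2)}+C\e^{-C_2}\mathcal E(t_n^*)\leq\frac2{\mu_0}\,b(t)^{3a_1+1}+o(\e^{3a_1}).$$
Since $\l^3\sim b^{3a_1}\gtrsim\e^{3a_1}$ there and $b$ is small, \eqref{H2} follows. \qed

\section{Existence of solutions with a spike}\label{secend}

\subsection{Proof of Theorem \ref{thm2}}

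\ \smallskip

{\bf step 1} The solutions $u_n$. Let $Z_n$ be given by Proposition \ref{ode}, and let $u_n$ solve \eqref{nls} with $u_n(t_n^+)=U_{Z_n(t_n^+)}$. By Proposition \ref{boot}, $u_n$ exists on $[0,t_n^+]$. There we have
\begin{equation}\label{decomp}
u_n=U_{\tilde Z_n}+w_n,\qquad \|w_n\|_{L^2}\lesssim\l_n^2,\qquad \|\nabla w_n\|_{L^2}\lesssim\l_n,
\end{equation}
with $\tilde Z_n$ close to $Z_n$ in the sense of \eqref{close}. In particular
\begin{equation}\label{gradient}
\|\nabla u_n(t)\|_{L^2}\sim\l_n(t)^{-1}\qquad\text{on }[0,t_n^+].
\end{equation}
The function $u_n(t_n^+)$ has compact support and energy at most $-c$. So $u_n$ takes values in $\Sigma$ and blows up at a finite time $T_n>t_n^+$.

\smallskip
{\bf step 2} The blow up time. For $R>0$, the local conservation of mass gives
\begin{equation}\label{exterior}
\Big|\frac d{dt}\big\|(|x|-R)_+u_n\big\|_{L^2}\Big|\leq2\|\nabla u_n\|_{L^2(|x|>R)} .
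\end{equation}
By Proposition \ref{ode} (iv), $U_{\tilde Z_n}$ is supported in $|x|\leq R=Cd_n^{1-A_0}$ on $[t_n^*,t_n^+]$. We integrate \eqref{exterior} backwards from $t_n^+$ with this $R$, and use \eqref{decomp}. For $V_n=\int|x|^2|u_n|^2$ we find
$$V_n(t_n^*)\lesssim d_n^{2-2A_0}.$$
Then \eqref{decomp}, Lemma \ref{conservation} and (iv) give, at time $t_n^*$,
$$V_n'=4\Im\int\overline{U_{\tilde Z_n}}\,x\cdot\nabla U_{\tilde Z_n}+O(d_n)\leq-c\,d_n^{1-2A_0}.$$
By \eqref{virial}, $V_n$ is concave. Since it is positive, $T_n-t_n^*\lesssim d_n$. On the other hand $T_n-t_n\geq t_n^+-t_n\gtrsim d_n$. Thus $T_n-t_n\sim d_n$ and $T_n\to T$. Now \eqref{spike} follows from \eqref{gradient} and (iii).

\smallskip
{\bf step 3} Convergence in $H^1$. The functions $U_{\tilde Z_n(t)}$ are supported in a fixed ball $|x|\leq R_0$. By \eqref{decomp} and \eqref{exterior}, $u_n(0)$ is bounded in $\Sigma$. Along a subsequence, it converges in $L^2$ to some $u_0\in\Sigma$.

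By \eqref{gradient} and (ii), the sequence $u_n$ is bounded in $H^1$ on each interval $[0,T']$ with $T'<T$. The flow is continuous for the $L^2$ norm on bounded sets of $H^1$ \cite{C}. Hence the solution $u$ with datum $u_0$ exists on $[0,T)$. For each $t<T$, we have $u_n(t)\to u(t)$ in $L^2\cap L^{p+1}$ and weakly in $H^1$. Consequently
\begin{equation}\label{defect}
E(u_n)-E(u)=\tfrac12\|\nabla(u_n-u)(t)\|_{L^2}^2+o(1).
\end{equation}
For fixed $t$, the sequence $U_{\tilde Z_n(t)}$ is precompact in $H^1$. So \eqref{decomp} gives
$$\limsup_{n\to\infty}\|\nabla(u_n-u)(t)\|_{L^2}\lesssim\l_\infty(t).$$
The left hand side of \eqref{defect} does not depend on $t$. Letting $t\to T$, we get $E(u_n)\to E(u)$. Hence $E(u)<0$, and by \eqref{defect} again, $u_n(t)\to u(t)$ in $H^1$ for all $t<T$. Passing to the limit in \eqref{gradient} gives $\|\nabla u(t)\|_{L^2}\sim(T-t)^{-A_0}$, so $T$ is the blow up time of $u$.

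\smallskip
{\bf step 4} Convergence in $\Sigma$. For $R\geq R_0$, the right hand side of \eqref{exterior} is bounded uniformly in $n$ and in $t\leq t_n^+$. By dominated convergence,
$$\limsup_{n\to\infty}\big\|(|x|-R)_+u_n(0)\big\|_{L^2}\leq2\int_0^T\|\nabla u(t)\|_{L^2(|x|>R)}\,dt,$$
and the right hand side tends to $0$ as $R\to\infty$. Thus $xu_n(0)\to xu_0$ in $L^2$. This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm1}}

We apply Theorem \ref{thm2} with an exponent $A'$ such that $\max(A,A_0)<A'<A_*$, and let $u_0=u(0)$. For large $n$, the datum $u_n(0)$ lies in the interior of $\mathcal U$. The space $\mathcal C_c^\infty$ is dense in $\Sigma$, and the flow is continuous in $H^1$ on $[0,t_n^+]$. Hence there is a datum in $\mathcal U\cap\mathcal C_c^\infty$ whose solution $v_n$ exists on $[0,t_n^+]$ and satisfies $\|\nabla v_n(t_n)\|_{L^2}\geq\frac12\|\nabla u_n(t_n)\|_{L^2}$. Then
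$$(T(v_n(0))-t_n)^A\|\nabla v_n(t_n)\|_{L^2}\gtrsim\frac{(t_n^+-t_n)^A}{(T_n-t_n)^{A'}}\sim(T_n-t_n)^{A-A'}\to+\infty .$$
Theorem \ref{thm1} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AMN} A. Ambrosetti, A. Malchiodi, W.-M. Ni, Singularly perturbed elliptic equations with symmetry: existence of solutions concentrating on spheres, I, Comm. Math. Phys. 235 (2003).

\bibitem{C} T. Cazenave, Semilinear Schr\"odinger equations, Courant Lecture Notes in Mathematics 10, AMS, 2003.

\bibitem{FGW} G. Fibich, N. Gavish, X.-P. Wang, Singular ring solutions of critical and supercritical nonlinear Schr\"odinger equations, Physica D 231 (2007).

\bibitem{FGJS} J. Fr\"ohlich, S. Gustafson, B. L. G. Jonsson, I. M. Sigal, Solitary wave dynamics in an external potential, Comm. Math. Phys. 250 (2004).

\bibitem{GMS} Y. Giga, S. Matsui, S. Sasayama, Blow up rate for semilinear heat equations with subcritical nonlinearity, Indiana Univ. Math. J. 53 (2004).

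\bibitem{Gl} R. T. Glassey, On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations, J. Math. Phys. 18 (1977).

\bibitem{HL} R. Harvey, H. B. Lawson, Calibrated geometries, Acta Math. 148 (1982).

\bibitem{HPR} J. Holmer, G. Perelman, S. Roudenko, A solution to the focusing 3d NLS that blows up on a contracting sphere, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{HsL} W.-Y. Hsiang, H. B. Lawson, Minimal submanifolds of low cohomogeneity, J. Differential Geom. 5 (1971).

\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989).

\bibitem{LY} B. Liu, B. Yang, Finite-time blowup for focusing nonlinear Schr\"odinger equations with $0<s_c\leq1/2$, arXiv:2612.14554.

\bibitem{McG} R. McGehee, Triple collision in the collinear three-body problem, Invent. Math. 27 (1974).

\bibitem{M} F. Merle, Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity, Comm. Math. Phys. 129 (1990).

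\bibitem{MR} F. Merle, P. Rapha\"el, Blow up of the critical norm for some radial $L^2$ super critical nonlinear Schr\"odinger equations, Amer. J. Math. 130 (2008).

\bibitem{MRS1} F. Merle, P. Rapha\"el, J. Szeftel, Stable self-similar blow-up dynamics for slightly $L^2$ super-critical NLS equations, Geom. Funct. Anal. 20 (2010).

\bibitem{MRS} F. Merle, P. Rapha\"el, J. Szeftel, On collapsing ring blow up solutions to the mass supercritical NLS, Duke Math. J. 163 (2014); arXiv:1202.5218.

\bibitem{MZ} F. Merle, H. Zaag, Determination of the blow-up rate for the semilinear wave equation, Amer. J. Math. 125 (2003).

\bibitem{RS} P. Rapha\"el, J. Szeftel, Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS, J. Amer. Math. Soc. 24 (2011).

\bibitem{SSTC} L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev, L. O. Chua, Methods of qualitative theory in nonlinear dynamics, Part I, World Scientific, 1998.

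\bibitem{W} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, SIAM J. Math. Anal. 16 (1985).

\end{thebibliography}

\end{document}
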